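\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak}

\begin{document}

\title{An elementary proof of the numerical classification of geproci sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite subset of $\PP^3_{\CC}$ is $(a,b)$-geproci when a general projection maps it onto a plane complete intersection of type $(a,b)$, where $a\le b$. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond proved that, apart from planar sets and grids, such sets exist precisely when $a\ge4$ or $(a,b)=(3,4)$, and that for $a=3$ the only one is the $D_4$ configuration. We give a short proof of this theorem which needs no computer and no earlier result on geproci sets. The main idea is to project from a point of the set itself: this forces an extra cubic through the image.
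\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}
The ground field is $\CC$. Let $a\le b$ be positive integers. A set $Z\subset\PP^3$ of $ab$ points is \emph{$(a,b)$-geproci} if, for a general point $P$, its image under projection from $P$ is the intersection of two plane curves of degrees $a$ and $b$.

Two kinds of examples are evident. One is a complete intersection lying in a plane. The other is an \emph{$(a,b)$-grid}: the $ab$ points in which $a$ pairwise skew lines meet $b$ other pairwise skew lines, each line of the first family meeting each line of the second. A geproci set is \emph{nontrivial} if it is nondegenerate (it lies in no plane) and is not a grid. The smallest nontrivial example is the \emph{$D_4$ configuration}, which up to projective equivalence consists of the twelve points $[e_i\pm e_j]$, $1\le i<j\le 4$.

\subsection{History}
The subject began with a question of Polizzi, to which Panov replied with the example of grids \cite{P}. The first nontrivial examples, based on \cite{HMNT}, appear in the appendix to \cite{CM}. In the body of that paper, Chiantini and Migliore show that nondegenerate $(3,3)$-geproci sets are grids.

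The possible types of nontrivial geproci sets were determined by Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond in \cite[Chapter 4]{C1}. They obtain existence from their \emph{standard construction}, verified by a calculation with roots of unity. The case $a=3$ is harder. To find three collinear points they use the Weddle curve of seven points, secant varieties of rational normal curves, pencils of quadric cones, and the nonexistence of a Steiner system $S(3,4,12)$. They then invoke the theorem of Chiantini and Migliore, and finish with a primary decomposition carried out by computer.

Later, in \cite{C2}, the same authors characterized the geproci sets supported on skew lines as unions of orbits of a groupoid. This gives a conceptual route to existence, but it applies to the classification only once the set is known to lie on a curve of low degree. The recent survey \cite[Theorem 2.8]{F} refers to \cite{C1} for the theorem below.

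\subsection{Results}
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorems 4.6 and 4.10, Proposition 4.8]{C1}}]\label{main}
Let $a\le b$ be positive integers.
\begin{enumerate}
\item[(a)] Nontrivial $(a,b)$-geproci sets exist in $\PP^3$ exactly when $a\ge4$ or $(a,b)=(3,4)$, and in each of these cases one can be written down explicitly.
\item[(b)] Every nontrivial $(3,b)$-geproci set is a $D_4$ configuration.
\end{enumerate}
\end{theorem}

The tools are B\'ezout's Theorem, semicontinuity, and classical facts about quadrics and plane cubics. Three things make the proof shorter.

First, the space of cones through $Z$ of a given degree, if nonzero for a general vertex, grows when the vertex moves to a point of $Z$ (Lemma \ref{jump}). From this we obtain three collinear points in every nondegenerate $(3,b)$-geproci set by one argument, which includes $b=3$ and so reproves the theorem of Chiantini and Migliore. The same lemma settles $a=2$. Second, we apply the case $b=3$ to many nine-point subsets of $Z$ at once, which reduces the computer calculation to two small linear systems. Third, the calculation in the standard construction is replaced by the skew-symmetry of a determinant.

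Several ingredients come from \cite{C1}: the examples of Section \ref{sec:exist} and the pencil of cones attached to them, the use of special centers of projection, the plan of removing collinear triples, and the description of $D_4$ as a grid with three Brianchon points. Lemma \ref{remove} and Proposition \ref{long} adapt arguments from there, as indicated below. Lemma \ref{jump} is akin to the classical fact that the Weddle surface of six points is singular at those points.

\subsection{Summary}
Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:exist} proves existence, and Section \ref{sec:class} classifies the sets with $a\le3$. Section \ref{sec:future} records a question suggested by the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Grids and plane curves}
Three pairwise skew lines lie on a unique quadric. This quadric is smooth, the three lines belong to one ruling, and the lines meeting all three form the other ruling. It follows that every grid lies on a quadric, and that a $(3,3)$-grid is the Segre image of a product of two triples of points of $\PP^1$. Hence any two $(3,3)$-grids are projectively equivalent, with either matching of their families of lines. A line containing three points of a $(3,3)$-grid lies on the quadric, so it is one of the six grid lines.

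We call $\Gamma\subset\PP^2$ the \emph{complete intersection} of forms $F$ and $G$ if $\Gamma=V(F,G)$ consists of $\deg F\cdot\deg G$ distinct points. In that case $I(\Gamma)=(F,G)$.

\begin{lemma}[Splitting]\label{split}
If $\Gamma$ is the complete intersection of $F'F''$ and $G$, where $F'$ and $F''$ are nonconstant, then $V(F',G)$ and $V(F'',G)$ are disjoint complete intersections with union $\Gamma$.
\end{lemma}

\begin{proof}
The two sets cover $\Gamma$, and the B\'ezout bounds for their sizes add up to $|\Gamma|$.
\end{proof}

We also use the following classical fact, the case of degree $3$ in \cite[Proposition 1]{EGH}.

\begin{lemma}[Eight points]\label{eight}
If eight distinct points of $\PP^2$ lie on three linearly independent cubics, then five of them are collinear or all eight lie on a conic.
\end{lemma}

\subsection{Cones and special projections}
Let $Z\subset\PP^3$ be finite and let $P$ be any point, possibly in $Z$. Write $\pi_P$ for the projection from $P$ and put $Z_P=\pi_P(Z\setminus\{P\})$. For general $P$, the map $\pi_P$ is injective on $Z$, and points of $Z$ with collinear images are collinear.

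A \emph{cone} of degree $d\ge1$ with vertex $P$ is a nonzero form in $[I(P)^d]_d$, or the surface it defines. Cones with vertex $P$ containing $Z$ correspond to plane curves containing $Z_P$. We set
\[
\delta_d(Z,P)=\dim\,[I(Z)\cap I(P)^d]_d=\dim\,[I(Z_P)]_d .
\]
A form of degree $d$ lies in $I(P)^d$ when its partial derivatives of order $d-1$ vanish at $P$. So $\delta_d(Z,P)$ is the dimension of the kernel of a matrix depending polynomially on $P$, and it is upper semicontinuous on all of $\PP^3$. Let $\delta_d(Z)$ be its minimum, which is its value at a general point. If $Z$ is $(a,b)$-geproci, then
\[
\delta_a(Z)\ge1\qquad\text{and}\qquad \delta_b(Z)=\binom{b-a+2}{2}+1 .
\]

\begin{lemma}[Projecting from a point of $Z$]\label{jump}
If $\delta_d(Z)>0$, then $\delta_d(Z,z)\ge\delta_d(Z)+1$ for every $z\in Z$.
\end{lemma}

\begin{proof}
Since $\delta_d(Z,z)\ge\delta_d(Z)>0$, some cone of degree $d$ with vertex $z$ contains $Z$. Choose a point $q$ off this cone. If $P\ne z$ is on the line $\overline{zq}$, then every cone with vertex $P$ that contains $z$ also contains $q$. Thus $\delta_d(Z\cup\{q\},P)=\delta_d(Z,P)\ge\delta_d(Z)$. Letting $P$ tend to $z$ along the line, we get
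\[
\delta_d(Z)\le\delta_d(Z\cup\{q\},z)=\delta_d(Z,z)-1. \qedhere
\]
\end{proof}

\begin{lemma}[No fixed cubic]\label{nofixed}
Let $Z$ be $(3,b)$-geproci and let $P$ be any point. Then the cones of degree $b$ with vertex $P$ containing $Z$ are not all multiples of one cubic cone with vertex $P$.
\end{lemma}

\begin{proof}
Otherwise $\delta_b(Z,P)\le\binom{b-1}{2}<\delta_b(Z)$.
\end{proof}

\section{The standard construction}\label{sec:exist}

Fix $n\ge3$ and let $\mu_n$ be the group of $n$-th roots of unity. For $s,t\in\mu_n$ consider the lines
\[
L_s:\ x_1=sx_0,\ x_3=sx_2,\qquad\qquad M_t:\ x_2=tx_0,\ x_3=tx_1 .
\]
They lie in opposite rulings of the quadric $x_0x_3=x_1x_2$, they meet at $[1:s:t:st]$, and they span the plane
\[
\Pi_{s,t}:\ st\,x_0-t\,x_1-s\,x_2+x_3=0 .
\]
Following \cite[Section 4.1]{C1}, put
\[
X_n=\{[1:s:t:st] : s,t\in\mu_n\},\qquad Y_n=\{[1:0:0:-u] : u\in\mu_n\}.
\]
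The set $X_n$ is an $(n,n)$-grid. The set $Y_n$ lies on the line $\Lambda: x_1=x_2=0$, which meets no $L_s$ and no $M_t$.

\begin{theorem}[Standard construction]\label{exist}
Let $S\subseteq\mu_n$ have at least three elements. Then
\[
Z=Y_n\cup\{[1:s:t:st] : s\in S,\ t\in\mu_n\}
\]
is a nontrivial geproci set, with curves of degrees $|S|+1$ and $n$.
\end{theorem}

\begin{proof}
For a line $L$ spanned by fixed vectors $A,B\in\CC^4$, put $D_L(P,Q)=\det(P,Q,A,B)$. This form is skew-symmetric, and if one argument is a fixed point off $L$, it defines the plane spanned by that point and $L$. Let
\[
F(P,Q)=\prod_{s\in\mu_n}D_{L_s}(P,Q),\qquad G(P,Q)=\prod_{t\in\mu_n}D_{M_t}(P,Q).
\]

A point $y=[1:0:0:-u]$ of $Y_n$ lies on $\Pi_{s,t}$ whenever $st=u$. Hence $F(\cdot,y)$ and $G(\cdot,y)$ define the same $n$ planes, and $F(\cdot,y)=c_yG(\cdot,y)$ for a constant $c_y\neq0$. For distinct $y,y'\in Y_n$ we have $G(y,y')\ne0$, because $\Lambda$ meets no $M_t$. By skew-symmetry,
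\[
c_y=\frac{F(y',y)}{G(y',y)}=\frac{F(y,y')}{G(y,y')}=c_{y'} .
\]
Call this common value $c$. Then $E_P=F(P,\cdot)-c\,G(P,\cdot)$ lies in $[I(P)^n]_n$ and vanishes on $X_n\cup Y_n$.

Let $P$ be general. On $L_s$ we have $E_P=-c\,G(P,\cdot)$, so the zeros of $E_P$ on $L_s$ are exactly the points of $X_n\cap L_s$. Nor does $E_P$ vanish on all of $\Lambda$: it would then vanish on the plane $\langle P,\Lambda\rangle$, which meets $L_s$ outside $X_n$. So the plane curve of degree $n$ defined by $E_P$ contains none of the $|S|+1$ lines $\pi_P(\Lambda)$ and $\pi_P(L_s)$, $s\in S$. It meets their union in the $n(|S|+1)$ points of $Z_P$, and by B\'ezout's Theorem in no others. Thus $Z$ is geproci.

A quadric containing $Z$ would contain three of the lines $L_s$, so it would be $x_0x_3=x_1x_2$, which misses $Y_n$. Since $Z$ lies on no quadric, it is neither degenerate nor a grid.
\end{proof}

\begin{example}[The $D_4$ configuration]\label{D4}
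Let $\omega$ be a primitive cube root of unity, and define a linear map of $\CC^4$ by
\[
e_k\mapsto\left(\omega^k,-\tfrac12,-\tfrac12,\omega^{-k}\right)\quad(k=1,2,3),\qquad
e_4\mapsto\left(0,\omega+\tfrac12,\omega^2+\tfrac12,0\right).
\]
For $\{i,j,k\}=\{1,2,3\}$ it sends
\begin{gather*}
[e_i+e_j]\mapsto[\omega^k:1:1:\omega^{-k}],\qquad
[e_k\pm e_4]\mapsto[\omega^k:\omega^{\pm1}:\omega^{\mp1}:\omega^{-k}],\\
[e_i-e_j]\mapsto[1:0:0:-\omega^k].
\end{gather*}
These images are the twelve points of $X_3\cup Y_3$. They span $\PP^3$, so the map is invertible, and $X_3\cup Y_3$ is a $D_4$ configuration.
\end{example}

\section{Classification of nondegenerate geproci sets for \texorpdfstring{$a\le3$}{a at most 3}}\label{sec:class}

\subsection{Geproci sets with \texorpdfstring{$a\le2$}{a at most 2}}
A $(1,b)$-geproci set is collinear, hence degenerate. The case $a=2$ shows in miniature how Lemma \ref{jump} will be used.

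\begin{proposition}[The case $a=2$]\label{two}
A nondegenerate $(2,b)$-geproci set $Z$ consists of $b$ points on each of two skew lines. In particular, it is a $(2,b)$-grid.
\end{proposition}

\begin{proof}
This is clear for four noncoplanar points, so let $b\ge3$.

Suppose that no three points of $Z$ are collinear. For each $z\in Z$, the set $Z_z$ then has $2b-1\ge5$ points, and by Lemma \ref{jump} it lies on two independent conics. These conics share a line, and they have at most one common point off it. So every $z$ lies on a plane containing all but one point of $Z$. Applying this to the omitted point gives a second such plane. The two planes share $2b-2\ge4$ points of $Z$, which are collinear, a contradiction.

So $Z$ has three collinear points, and the conic through a general projection of $Z$ is reducible. By Lemma \ref{split}, $Z$ is a disjoint union of two collinear sets of $b$ points. Their lines are skew because $Z$ is nondegenerate. Joining the points of the two sets in pairs gives the other $b$ grid lines.
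\end{proof}

\subsection{Geproci sets with \texorpdfstring{$a=3$}{a=3}}

\begin{theorem}[The case $a=3$]\label{three}
A nondegenerate $(3,b)$-geproci set, $b\ge3$, is a $(3,b)$-grid or a $D_4$ configuration.
\end{theorem}

Here is the plan. We first find three collinear points, which is the heart of the matter. Their line contains either $3$ or $b$ points of the set, and deleting these leaves a nondegenerate geproci set. A line with $b$ points forces a grid. Otherwise the set breaks into collinear triples, any three of which form a grid, and this leads to $D_4$.

\begin{proposition}[Collinear triples]\label{triple}
Every nondegenerate $(3,b)$-geproci set $Z$, $b\ge3$, contains three collinear points.
\end{proposition}

\begin{proof}
Assume that no three points of $Z$ are collinear. Put $e=0$ if $b=3$ and $e=1$ if $b\ge4$, so that $|Z|\ge9+3e$. We say that a surface \emph{misses} the points of $Z$ not lying on it.

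\step{1}{No plane conic contains $6+e$ points of $Z$.}
Such a conic would be irreducible, and for general $P$ some cubic through $Z_P$ would contain its image. If $e=1$ this follows from B\'ezout's Theorem. If $e=0$, choose a member of the pencil of cubics through $Z_P$ that contains a seventh point of the image. This cubic has a linear factor and can be taken as one of the two equations of $Z_P$. By Lemma \ref{split}, $Z$ has $b$ collinear points, a contradiction.

\step{2}{For every $z\in Z$, either some plane through $z$ misses at most $3+e$ points, or some quadric cone with vertex $z$ misses at most $e$ points.}
The set $Z_z$ has $3b-1$ distinct points. If $b=3$, then $\delta_3(Z)=2$, so by Lemma \ref{jump} these eight points lie on three independent cubics. Lemma \ref{eight} gives the claim.

If $b\ge4$, then by Lemma \ref{jump} the set $Z_z$ lies on two independent cubics. Since $3b-1>9$, their greatest common divisor defines a line or a conic. By B\'ezout's Theorem applied to the cofactors, at most four points of $Z_z$ lie off the line in the first case, and at most one lies off the conic in the second.

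\step{3}{Every plane misses at least $4+e$ points.}
Suppose that a plane $H$ misses at most $3+e$ points, and apply Step 2 to a point $z\in Z\setminus H$. A plane through $z$ missing at most $3+e$ points would meet $H$ in a line containing at least
\[
(9+3e)-2(3+e)\ge3
\]
points of $Z$. A quadric cone with vertex $z$ missing at most $e$ points would meet $H$ in a conic containing at least
\[
(9+3e)-(3+e)-e=6+e
\]
points of $Z$. Both are impossible.

By Steps 2 and 3, for every $z\in Z$ we can fix a quadric cone $Q_z$ with vertex $z$ that misses at most $e$ points.

\step{4}{No plane contains five points of $Z$.}
Suppose that $H$ does, and let $z\in Z\cap H$. The cone $Q_z$ contains at least $4-e\ge3$ distinct lines of $H$ through $z$. Hence $Q_z=H\cup H_z$, where $H_z$ is a plane through $z$ containing all but at most $e$ points of $Z\setminus H$. By Step 3, $H_z\ne H$, and any two of the planes $H_z$ share at least $(4+e)-2e\ge3$ points of $Z$. These points are not collinear, so the planes $H_z$ all coincide. Then all of $Z\cap H$ lies on the line $H\cap H_z$, a contradiction.

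\step{5}{The set $Z$ lies on a twisted cubic.}
Each $Q_z$ contains at least nine points of $Z$. By Step 4 it is irreducible, so $z$ is its only vertex. Each $Q_z$ misses at most one point and $\binom{|Z|}{2}>|Z|$, so there are distinct $z,w\in Z$ with $w\in Q_z$ and $z\in Q_w$. The intersection of $Q_z$ and $Q_w$ is then the sum of the line $\overline{zw}$ and a cycle $C$ of degree $3$. This cycle contains at least $|Z|-2e-2\ge7$ points of $Z\setminus\{z,w\}$. A line contains at most two points of $Z$ and a plane curve at most four. So $C$ is irreducible, reduced and nonplanar, that is, a twisted cubic.

From any point not on it, a twisted cubic projects onto an irreducible plane cubic. Since $C$ projects into a conic from $z$ and from $w$, both points lie on $C$. Thus $C$ contains at least $|Z|-2e$ points of $Z$, which proves the claim if $e=0$.

If $e=1$, then $C$ contains at least ten points of $Z$. So for general $P$ the cubic through $Z_P$ is $\pi_P(C)$. A point $y\notin C$ projects into $\pi_P(C)$ only if $P$ is on the surface swept out by the lines joining $y$ to $C$. Hence $Z\subset C$.

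\step{6}{Conclusion.}
Choose $x\in C\setminus Z$, and choose $P\notin C$ on the line joining $x$ to a point of $Z$. Every cone of degree $b$ with vertex $P$ containing $Z$ also contains $x$. It therefore contains $3b+1$ points of $C$, and hence the whole cubic cone over $C$ with vertex $P$. This contradicts Lemma \ref{nofixed}.
\end{proof}

The next lemma combines the splitting of \cite[Lemma 4.5]{C1} with the degeneration used in \cite[Lemma 4.13]{C1}.

\begin{lemma}[Removing a line]\label{remove}
Let $Z$ be a nondegenerate $(3,b)$-geproci set, $b\ge3$, and let $L$ be a line with $|Z\cap L|=n\ge3$. Then $n=3$ or $n=b$, and $Z'=Z\setminus L$ is a nondegenerate geproci set. Its type is $(2,b)$ if $n=b$, and $(3,b-1)$ if $n=3<b$.
\end{lemma}

\begin{proof}
Let $P$ be general. Write $Z_P=V(F,G)$ with $\deg F=3$ and $\deg G=b$, and let $h$ be the equation of the line $\pi_P(L)$. If $h$ divides $F$, then $n=b$ by Lemma \ref{split}. If not, then $n=3$ and $F$ divides $G$ modulo $h$, so after subtracting a multiple of $F$ from $G$ we may assume that $h$ divides $G$. In either case
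\[
Z_P=V(hA,B),\qquad \deg B=n,\qquad \deg A=m:=b+2-n\ge2 .
\]
By Lemma \ref{split}, $\pi_P(Z\cap L)=V(h,B)$, and $Z'_P=V(A,B)$ is a complete intersection of the stated type.

Suppose that $Z'$ lies in a plane $H$. Then $L$ meets $H$ in a single point $o$. Use $H$ as the target of the projections, so that $Z'_P=Z'$ does not depend on $P$. Take a general plane $\Pi\supset L$ and put $\ell=\Pi\cap H$. Choose affine coordinates $x,y$ on $\Pi$ in which $\ell$ is $y=0$ and $L$ is $y=1$, so that $o$ is at infinity. Let $W\subseteq\CC[x]_{\le n}$ be the space of restrictions to $\ell$ of the forms of degree $n$ on $H$ that vanish on $Z'$. The ideal of $Z'$ in $H$ is generated by two forms, of degrees $m$ and $n$, so
\begin{equation}\label{dimW}
\dim W\le1+\max(0,\,n-m+1).
\end{equation}

Let $t_1,\dots,t_k$ be the $x$-coordinates of the points of $(Z\cap L)\setminus\{o\}$, so $k\ge n-1$. Projection from a general $P\in\Pi$ maps $L$ to $\ell$ by $x\mapsto\alpha x+\beta$, where $(\alpha,\beta)$ is general in $\CC^2$. Restricting the corresponding form $B$ to $\ell$ shows that
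\[
\prod_{i=1}^k(x-\alpha t_i-\beta)\in W .
\]
Since $W$ is closed, this holds for all $(\alpha,\beta)$. Taking $\alpha=0$, we see that $W$ contains all the powers $(x-\beta)^k$, and these span $\CC[x]_{\le k}$. So $W\supseteq\CC[x]_{\le n-1}$ and $\dim W\ge n\ge3$.

Now \eqref{dimW} forces $m=2$ and $W=\CC[x]_{\le n-1}$. This says that every form of degree $n$ vanishing on $Z'$ vanishes at $o$. As $m\le n$, these forms cut out $Z'$. Hence $o\in Z'$, which is impossible because $o\in L$.
\end{proof}

\begin{remark}
The claim that the powers $(x-\beta)^k$ span $\CC[x]_{\le k}$ uses characteristic zero. In positive characteristic the lemma can fail: there are nondegenerate geproci sets on three concurrent lines \cite{C3}.
\end{remark}

The choice of center in the following proof is taken from \cite[Proposition 4.14]{C1}.

\begin{proposition}[A line with $b$ points]\label{long}
If a line $N_1$ contains $b$ points of a nondegenerate $(3,b)$-geproci set $Z$, $b\ge3$, then $Z$ is a $(3,b)$-grid.
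\end{proposition}

\begin{proof}
By Lemma \ref{remove} and Proposition \ref{two}, $Z\setminus N_1$ consists of $b$ points on each of two skew lines $N_2,N_3$. Applying Lemma \ref{remove} to $N_2$ and to $N_3$ shows that the three lines are pairwise skew.

Let $z\in Z\cap N_1$, and let $M$ be the line through $z$ meeting $N_2$ and $N_3$. The $b$ lines obtained in this way lie in one ruling of a smooth quadric, so it is enough to show that $M$ meets $N_2$ and $N_3$ in points of $Z$. Suppose, without loss of generality, that $x=M\cap N_3$ is not in $Z$.

Let $P$ be a general point of the plane $H=\langle z,N_2\rangle$, and let $K$ be any cone of degree $b$ with vertex $P$ containing $Z$. Then $K$ contains $b+1$ distinct lines of $H$ through $P$, so it contains $H$, and in particular $x$. Thus $K$ contains $b+1$ points of $N_3$, and hence the plane $\langle P,N_3\rangle$. Since $P$ is general in $H$, this plane meets $N_1$ at a point outside $Z$. So $K$ contains $b+1$ points of $N_1$, and hence the plane $\langle P,N_1\rangle$. Every such $K$ therefore contains the same three planes, contrary to Lemma \ref{nofixed}.
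\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
If $b=3$, then $Z$ is a grid by Propositions \ref{triple} and \ref{long}. Let $b\ge4$ and assume that $Z$ is not a $(3,b)$-grid. By Lemma \ref{remove} and Proposition \ref{long}, no four points of $Z$ are collinear.

Using Proposition \ref{triple} and Lemma \ref{remove}, remove collinear triples one at a time until a nondegenerate $(3,3)$-geproci set remains. That set is a grid, so $Z$ is a disjoint union of collinear triples $T_1,\dots,T_b$. Lemma \ref{remove} allows us to remove any $b-3$ of these triples, so the union of any three of them is a $(3,3)$-grid. Being disjoint, the three triples lie on grid lines of the same family. The lines of the other family give the following property.
\begin{enumerate}
\item[$(*)$] \emph{If $i,j,k$ are distinct, every point of $T_k$ is collinear with a point of $T_i$ and a point of $T_j$.}
\end{enumerate}

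We use the notation of Section \ref{sec:exist} with $n=3$. Choose coordinates in which $T_1,T_2,T_3$ are the sets $X_3\cap L_s$, $s\in\mu_3$. Let $y=[y_0:y_1:y_2:y_3]\in Z\setminus X_3$. It lies on no $L_s$ and no $M_t$, since no four points of $Z$ are collinear.

For each $s$, property $(*)$ shows that the plane $\langle y,L_s\rangle$ contains a point of $X_3\setminus L_s$. It then contains two points of the line $M_t$ through that point, so it equals $\Pi_{s,t}$. Write $t=\sigma(s)$. The map $\sigma$ is injective, because the plane $\langle y,M_t\rangle$ cannot contain two skew lines. The six permutations of $\mu_3$ are $s\mapsto us^2$ and $s\mapsto us$, with $u\in\mu_3$. In these two cases the condition $y\in\Pi_{s,\sigma(s)}$ reads
\[
(uy_0+y_3)-y_2\,s-uy_1\,s^2=0,\qquad\text{respectively}\qquad y_3-(uy_1+y_2)\,s+uy_0\,s^2=0 .
\]
The equation holds for three values of $s$, so its coefficients vanish. Hence $y=[1:0:0:-u]$ or $y=[0:1:-u:0]$. (These are the six Brianchon points of \cite[Section 1.2]{C1}.)

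Thus $Z\setminus X_3\subseteq Y_3\cup Y_3'$, where $Y_3'=\{[0:1:-u:0] : u\in\mu_3\}$. The sets $Y_3$ and $Y_3'$ lie on skew lines, so each $T_k$ with $k\ge4$ is one of them. They cannot both occur. Indeed, by $(*)$ the point $[1:1:1:1]$ would then be on a line joining some $[1:0:0:-u]$ to a point of $Y_3'$, which forces $u=-1\notin\mu_3$.

So $b=4$, and $Z$ is $X_3\cup Y_3$ or $X_3\cup Y_3'$. The involution $[x_0:x_1:x_2:x_3]\mapsto[x_1:x_0:x_3:x_2]$ preserves $X_3$ and exchanges $Y_3$ with $Y_3'$. By Example \ref{D4}, $Z$ is a $D_4$ configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $4\le a\le b$, apply Theorem \ref{exist} with $n=b$ and $|S|=a-1$. For $(a,b)=(3,4)$, apply it with $n=|S|=3$. Conversely, geproci sets with $a=1$ are degenerate, and nondegenerate ones with $a=2$ are grids by Proposition \ref{two}. By Theorem \ref{three}, a nontrivial one with $a=3$ is a $D_4$ configuration, and so has $b=4$.
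\end{proof}

\section{Future work}\label{sec:future}

It is asked in \cite{C1} whether every nontrivial geproci set has three collinear points. Lemma \ref{jump} gives some information for all types with $2\le a<b$. If an $(a,b)$-geproci set $Z$ has no three collinear points, then for every $z\in Z$ the $ab-1>a^2$ points of $Z_z$ lie on two independent curves of degree $a$, and these curves must share a component.

\begin{question}
For $a\ge4$, can these common components be compared as $z$ varies, in the manner of Proposition \ref{triple}, to reach a contradiction when $Z$ is nondegenerate?
\end{question}

\end{document}
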